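# Two competing bubble assets generate arbitrary dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertucci, Lasry and Lions proved that a single bubble asset has a unique, globally stable positive price. They asked what happens when several assets compete. We prove that with two assets, already when the state of the economy lies in an interval, the price system reproduces every smooth flow on every closed manifold, to arbitrary accuracy, on an attracting invariant manifold. With three almost identical assets, every stationary price can be unstable. For any number of assets we also prove that a stationary price resisting entry exists, and we give a criterion for an asset to be eliminated.

## 1. Introduction

### The model

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a smooth bounded connected domain. The state of the economy is a reflected Brownian motion in $\Omega$ with generator $\Delta$. Besides cash, there are $n$ assets in fixed supply that pay no dividends. The return in kind of asset $i$, minus the return on cash, is $a_i\in C^\infty(\bar\Omega)$. Its market value is $u_i(t,x)\ge0$, where $t$ is minus calendar time.

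As in [BLL], agents maximize the instantaneous growth of expected utility. An agent with absolute risk aversion $\gamma$ therefore chooses fractions $\theta_i$ of the supplies to maximize
$$\sum_i\theta_i(-\partial_tu_i+\Delta u_i+a_iu_i)-\gamma\Big|\sum_i\theta_i\nabla u_i\Big|^2 .$$
Dividing the first-order conditions by $\gamma$, summing over agents and clearing the markets gives
$$\partial_tu_i=\Delta u_i-g(U)\nabla U\cdot\nabla u_i+a_i(x)u_i,\qquad U=\sum_{j=1}^nu_j. \tag{1}$$
All boundary conditions in this paper are homogeneous Neumann. Here $2/g$ is the aggregate risk tolerance. For CARA agents $g$ is constant, and we normalize it to $1$. For CRRA agents with relative risk aversion $\gamma_0$ and total wealth $1+U$, we have $g=2\gamma_0/(1+U)$.

A *stationary price* is a nonnegative stationary solution of (1). Put
$$\Lambda(U,a)=\max_{f\in H^1\setminus\{0\}}\frac{\int e^{-U}(af^2-|\nabla f|^2)}{\int e^{-U}f^2},$$
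the principal eigenvalue of $\Delta-\nabla U\cdot\nabla+a$. Asset $i$ is *viable* if $\Lambda(0,a_i)>0$. We also use the hypothesis that cash is sometimes the best good:

**(H)** There is $x_0\in\Omega$ with $a_i(x_0)<0$ for all $i$.

### Previous results

For $n=1$ and $g=1$, viability and (H) imply that there is a unique positive stationary price, and that it attracts every nonzero nonnegative solution [BLL, Theorems 1 and 3]. The last section of [BLL] asks why some goods are favored over others, and notes that the resulting coupled equations have not been analyzed. I know of no later analysis of them.

Realization of arbitrary dynamics in parabolic equations was developed by Poláčik [P], Dancer and Poláčik [DP], Vakulenko [V] and others; see also Fiedler and Poláčik [FP]. The results of this kind that I know need at least two space dimensions, nonlocal terms, or many components. Most also adapt the nonlinearity to the target. For a specific heterogeneous two-species model, Lou and Xin [LX] recently obtained a Hopf bifurcation. In economics, the closest analogue is the theorem of Boldrin and Montrucchio [BM], which adapts the objective function to the target.

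### New results

Let $\mathcal X=W^{1,2d+2}(\Omega)\subset C(\bar\Omega)$ and $\mathcal Z=L^{d+1}(\Omega)$. We use the same notation for vector-valued functions.

**Theorem A (two assets are universal).** Fix any $\Omega$ and any smooth $g>0$, and let $n=2$. Let $Y$ be a smooth vector field on a closed manifold $\mathcal N$, and let $k\ge1$ and $\varepsilon>0$. There is a nonempty set of smooth pairs $(a_1,a_2)$, open for the uniform norm, for each of which the following hold.

1. Both assets are viable and (H) holds.
2. There are a $C^{k+1}$ embedding $\iota:\mathcal N\to\mathcal X$ with strictly positive values, a constant $\tau>0$, and a vector field $\tilde Y$ with $\|\tilde Y-Y\|_{C^k}<\varepsilon$, such that $u(t)=\iota(z(\tau t))$ solves (1) whenever $\dot z=\tilde Y(z)$.
3. The manifold $\iota(\mathcal N)$ is locally exponentially attracting in $\mathcal X$.

Preferences and noise are fixed in advance; only the two returns are chosen. For $g=1$, each asset alone would have a unique, globally stable positive price, so two is the least possible number of assets.

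Apply the theorem to $\sin(J\theta)\partial_\theta$ and to $\partial_\theta$ on the circle, and to the geodesic flow of a closed hyperbolic surface. These flows are structurally stable. Hence two assets on an interval can robustly have **any number of stable positive stationary prices, a stable cycle, or a chaotic Anosov attractor**. Orbits on these attractors exist for all $t\in\mathbb R$, so they define bounded equilibrium price processes for all calendar times.

The theorem also applies to population genetics. If $g=2/(1+U)$, the substitution $p_i=u_i/(1+U)$, $p_0=1/(1+U)$, $a_0=0$ turns (1) into
$$\partial_tp_i=\Delta p_i+p_i\Big(a_i(x)-\sum_{j=0}^n a_j(x)p_j\Big).$$
This is the migration–selection model without dominance [LN, LNN]. With two alleles it is a scalar gradient equation. By Theorem A, it is universal with three alleles on an interval.

**Theorem B (no stable price).** Let $g=1$. On every $\Omega$ there are three viable assets satisfying (H), with returns arbitrarily close to one another in $C^\infty$, for which every stationary price is linearly unstable.

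For $g=1$, call a stationary price *entry-proof* if $\Lambda(U,a_i)\le0$ for all $i$. Equality holds automatically when $u_i\ne0$. For a worthless asset, the inequality says that a small anticipated value is not amplified.

**Theorem C (existence and elimination).** Let $g=1$, let $n$ be arbitrary, and assume (H).

1. Solutions with smooth nonnegative initial data are global and bounded.
2. An entry-proof stationary price exists. It is nonzero if some asset is viable.
3. Suppose that $a_j\le\sum_i\theta_ia_i$, with strict inequality somewhere, where $\theta_i\ge0$ and $\sum\theta_i\le1$. Then $u_j\to0$ uniformly and exponentially along every positive solution.

So an asset dominated by a fixed mixture of cash and other assets disappears. In the specification of [BLL], where $a_i=r_i-r_0(x)$ with constant $r_i$, only assets with maximal $r_i$ can survive.

Stability always refers to the flow (1), as in [BLL]. The examples in Theorems A and B use oscillating returns, and their prices are small and vary slowly in $t$. I make no claim that these phenomena occur for monotone returns.

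To prove Theorem A, we confine asset 2 to many weakly connected wells, all of which interact with asset 1. Section 2 shows that the resulting ordinary differential equations are universal. Sections 3–5 derive them from (1). Sections 6 and 7 prove Theorems C and B.

## 2. A universal family of ordinary differential equations

Call a matrix $(B_{\alpha\beta})_{0\le\alpha,\beta\le N}$ *admissible* if its diagonal is nonnegative and $B_{\alpha\beta}=0$ for distinct $\alpha,\beta\ge1$. Given $\kappa_2,\dots,\kappa_N>0$, set $\kappa_0=\kappa_1=\kappa_{N+1}=0$ and consider
$$\dot c_\alpha=\kappa_\alpha(c_{\alpha-1}-c_\alpha)+\kappa_{\alpha+1}(c_{\alpha+1}-c_\alpha)+c_\alpha\Big(\mu_\alpha-\sum_\beta B_{\alpha\beta}c_\beta\Big),\quad 0\le\alpha\le N. \tag{2}$$

Fix $\mathcal N$, $Y$ and $k$. Choose $L>0$ such that the flow of every field at $C^1$ distance less than $1$ from $Y$ satisfies $\|D\varphi_t\|\le e^{L|t|}$. All fields on $\mathcal N$ below lie in this neighborhood.

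A $C^{k+1}$ vector field $G$ on an open subset of Euclidean space *carries* $Y'$ if two conditions hold:

- there is a $C^{k+1}$ embedding $\iota$ of $\mathcal N$ with $G\circ\iota=D\iota\,Y'$;
- the linearized flow on the normal (quotient) bundle of $\iota(\mathcal N)$ is $O(e^{-\lambda t})$ for some $\lambda>(k+1)L$.

We use the persistence theorem for normally hyperbolic manifolds [F1; HPS, Theorem 4.1] in the following form.

**Persistence.** If $G$ carries $Y'$, then $\iota(\mathcal N)$ is locally exponentially attracting. Every $G'$ sufficiently $C^{k+1}$-close to $G$ near $\iota(\mathcal N)$ carries a field $Y''$. As $G'\to G$, the embeddings converge in $C^{k+1}$ and $Y''\to Y'$ in $C^k$.

**Proposition 1.** For every $\varepsilon>0$ there is $N\geq2$ with the following property. For any $\kappa_2,\dots,\kappa_N>0$, there are an admissible $B$ and a vector $\mu$, with $\mu_0>0$ and $\mu_1>\kappa_2$, such that (2) carries, inside $(0,\infty)^{N+1}$, a field $\varepsilon$-close to $Y$ in $C^k$.

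*Proof.* Each of the six steps changes the field on $\mathcal N$ by an arbitrarily small amount.

**Step 1: a scalar equation of high order.** This is Takens' derivative embedding [T]. Perturb $Y$ so that it has finitely many zeros, at each of which $DY$ has simple spectrum. Put $K=2\dim\mathcal N+1$ and
$$J_h=(h,Yh,\dots,Y^{K-1}h).$$
Let $h$ range over a finite-dimensional space of smooth functions in which the $K$-jets at any two distinct points can be prescribed. Polynomials of high degree in an ambient Euclidean space will do.

Suppose $Y(z)\neq0$, $z'\ne z$, and $v\in T_z\mathcal N$ is a unit vector. In flow-box coordinates at $z$, one sees that both linear maps
$$h\mapsto J_h(z)-J_h(z'),\qquad h\mapsto DJ_h(z)v$$
are onto $\mathbb R^K$. The pairs $(z,z')$ and $(z,v)$ range over manifolds of dimension less than $K$. By parametric transversality, for almost every $h$ neither expression ever vanishes.

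At a zero of $Y$ we have $DJ_h=(dh\,(DY)^j)_{j<K}$. This is injective when $dh$ annihilates no complex eigenvector of $DY$. Almost every $h$ has this property and separates the zeros. So some $J_h$ is an embedding.

Choose a smooth $F_0$ with $F_0\circ J_h=Y^Kh$. For $F=F_0$, the system
$$\dot\zeta_j=\zeta_{j+1}\quad(j<K),\qquad \dot\zeta_K=F(\zeta) \tag{3}$$
restricts to $Y$ on $J_h(\mathcal N)$.

**Step 2: making the manifold attract.** We use the classical weighted Gramian feedback of linear control theory. Let $\Psi_t(z)$ be the linearized flow on the normal bundle, and let $b(z)$ be the normal class of the last coordinate vector. Define
$$\Gamma(z)=\int_0^\infty e^{-2\lambda t}\,b_t(z)\otimes b_t(z)\,dt,\qquad b_t(z)=\Psi_t(z)^{-1}b(\varphi_tz).$$
Derivatives of $b_t$ grow at most exponentially, so $\Gamma$ is $C^{k+1}$ for large $\lambda>(k+1)L$.

Moreover, $\Gamma$ is positive definite. Otherwise some nonzero solution of the adjoint variational equation
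$$\dot\psi_j=-\psi_{j-1}-\psi_K\,\partial_jF_0\qquad(\psi_0:=0)$$
would have $\psi_K=0$ for all $t\ge0$. This successively forces $\psi_{K-1}=\dots=\psi_1=0$.

Using a tubular neighborhood, choose a $C^{k+1}$ function $F_1$ that vanishes on the manifold and has normal differential $-\frac12b^*\Gamma^{-1}$. Put $F=F_0+F_1$. In a frame along an orbit, write the old normal equation as $\dot\nu=\mathsf A\nu$. Then $\Gamma$ and the new normal equation satisfy
$$\dot\Gamma=\mathsf A\Gamma+\Gamma\mathsf A^*+2\lambda\Gamma-bb^*,\qquad \dot\nu=\mathsf A\nu-\tfrac12bb^*\Gamma^{-1}\nu .$$
It follows that $\frac d{dt}(\nu^*\Gamma^{-1}\nu)=-2\lambda\,\nu^*\Gamma^{-1}\nu$. Thus (3) carries $Y$.

**Step 3: filters driven by one signal.** Fix $p>(k+1)L$ and distinct numbers $p_1,\dots,p_K>p+1$. The quantities $\xi_j=\prod_{i\ne j}(\frac d{dt}+p_i)\zeta_1$ are linear coordinates on $\mathbb R^K$. In these coordinates (3) reads
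$$\dot\xi_j=-p_j\xi_j+S(\xi),$$
with the same function $S$ for every $j$. By persistence, we may replace $S$ by a polynomial, and then replace the last term by $(1+\delta\xi_j)S(\xi)$ with $\delta>0$ small.

Set $q_j=(1+\delta\xi_j)/p_j$ and $\Pi(q)=S(\xi)+s_0$, with $s_0$ a large constant. The system becomes
$$\dot q_j=1-\ell_j(s)q_j,\qquad s=\Pi(q),\qquad \ell_j(s)=p_j-\delta(s-s_0). \tag{4}$$
On its invariant manifold, $s>0$ and $\ell_j(s)\ge p$.

**Step 4: replacing the polynomial by an affine function.** The idea is that products of iterated integrals are sums of iterated integrals, as in the bilinear approximation theory of Fliess and Sussmann.

Let $D=\max(1,\deg\Pi)$. For each word $w=j_1\dots j_l$ in the letters $1,\dots,K$, of length $0\le l\le D$, introduce a separate chain
$$\dot y_{w,0}=p\,y_{w,0}(1-y_{w,0}),\qquad \dot y_{w,i}=y_{w,i-1}-(\ell_{j_1}+\dots+\ell_{j_i})(s)\,y_{w,i}\quad(1\le i\le l). \tag{5}$$
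Write $y_w=y_{w,l}$ for its last variable, and let $q_j$ denote $y_w$ for the one-letter word $w=j$. For a multi-index $\gamma$, let $Z_\gamma$ be the sum of the $y_w$ over all words containing each letter $j$ exactly $\gamma_j$ times. Close the system with the *affine* feedback
$$s=\Theta(y):=1-y_\emptyset+\sum_{|\gamma|\le D}\partial^\gamma\Pi(0)\,Z_\gamma . \tag{6}$$

Call the following quantities *defects*:

- $y_{w,0}-1$;
- $y_{w,i}-y_{w',i}$, when $w$ and $w'$ share their first $i\ge1$ letters;
- $Z_\gamma-q^\gamma/\gamma!$, for $1\le|\gamma|\le D$.

Up to defects of the first two kinds, both $Z_\gamma$ and $q^\gamma/\gamma!$ satisfy
$$\dot Z_\gamma=\sum_{j:\gamma_j>0}Z_{\gamma-e_j}-\Big(\sum_j\gamma_j\ell_j(s)\Big)Z_\gamma .$$
Order the defects by kind, and then by $i$ or $|\gamma|$. For any input $s(t)$, they solve a homogeneous triangular linear system. Its diagonal entries are $-p\,y_{w,0}$ or minus a nonempty sum of the $\ell_j(s)$. Also, $\Theta(y)-\Pi(q)$ is a linear combination of defects.

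*Lifting the manifold.* Take an entire orbit on the invariant manifold of (4), and drive (5) with its signal $s(t)$. Put $y_{w,0}=1$ and take successively the unique bounded solutions
$$y_{w,i}(t)=\int_{-\infty}^t\exp\Big(-\int_{t'}^t(\ell_{j_1}+\dots+\ell_{j_i})(s)\Big)\,y_{w,i-1}(t')\,dt'>0 .$$
For one-letter words these reproduce the given $q_j$. The defects are bounded entire solutions of an exponentially stable system, so they vanish. Hence (6) holds.

Derivatives of order $j\le k+1$ of the flow on the manifold are $O(e^{jL'|t|})$ for every $L'>L$. Since $p>(k+1)L$, the integrals are $C^{k+1}$ functions of the initial point. They therefore embed $\mathcal N$ as a positive invariant manifold of (5)–(6), with the same flow.

*The normal rate.* Choose $\lambda>(k+1)L$ smaller than both $p$ and the normal rate of (4). Consider a solution of the variational equation along the lifted manifold, with initial norm at most $1$.

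The variations of the defects solve the triangular system above, so they are $O(e^{-\lambda t})$. The variation of $q$ then solves the variational equation of (4) with an $O(e^{-\lambda t})$ forcing. Its normal part is thus $O(e^{-\lambda t})$. Since $\lambda>L$, variation of constants from $+\infty$ shows that the variation of $q$ is a tangent solution plus $O(e^{-\lambda t})$.

Subtract the lift of that tangent solution. The remaining variation of $s$ is $O(e^{-\lambda t})$, and by (5) so is the remaining variation of $y$. All constants are uniform. So (5)–(6) carries the same field as (4).

**Step 5: making the signal a variable.** Replace (6) by
$$\dot s=R\,s\,(\Theta(y)-s).$$
Near our manifold $\Theta>0$, so the critical manifold $s=\Theta(y)$ is uniformly attracting. By Fenichel's singular perturbation theorem [F2], for large $R$ there is a nearby slow manifold with normal contraction rate of order $R$. Its vector field converges in $C^{k+1}$ to (5)–(6). Persistence inside the slow manifold shows that the enlarged system carries a field close to $Y$.

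Put $y_0=s$ and list the chains one after another as $y_1,\dots,y_N$. The system has the form
$$\dot y_\alpha=\sigma_\alpha y_{\alpha-1}+y_\alpha\Big(\hat\mu_\alpha-\sum_\beta\hat B_{\alpha\beta}y_\beta\Big). \tag{7}$$
Here $\hat B$ is admissible, $\sigma_\alpha\in\{0,1\}$, $\sigma_0=\sigma_1=0$, $\hat\mu_0=R$ and $\hat\mu_1=p$.

**Step 6: one-way coupling from diffusion.** Let $R'$ be large and put $\rho_0=\rho_1=1$. For $\alpha\ge2$, put $\rho_\alpha=\rho_{\alpha-1}\kappa_\alpha/R'$ if $\sigma_\alpha=1$, and $\rho_\alpha=\rho_{\alpha-1}$ otherwise. Take
$$\mu=R'\hat\mu,\qquad B_{\alpha\beta}=R'\hat B_{\alpha\beta}/\rho_\beta,\qquad c_\alpha(t)=\rho_\alpha y_\alpha(R't).$$
Then (2) becomes (7) plus a linear term of size $O(1/R')$. Persistence completes the proof, and $\mu_1=R'p>\kappa_2$ for large $R'$. ∎

## 3. A quantitative center manifold lemma

Our linear operators will degenerate as the small parameter tends to zero, so we need to track constants.

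For small $\epsilon>0$, let $A=\operatorname{diag}(\Delta+b_i)$, with smooth $b_i$ that may depend on $\epsilon$. Let $P$ be a spectral projection of $A$ of fixed finite rank, and let $Q=1-P$. Assume
$$\|P\|_{\mathcal Z\to\mathcal X}\le C,\qquad \|AP\|_{\mathcal Z\to\mathcal X}\le C\epsilon,\qquad \|e^{tA}Q\|_{\mathcal Z\to\mathcal X}\le Mt^{-3/4}e^{-\omega t}. \tag{8}$$
Here $C$ and $\omega>0$ are fixed, while $M=M_\epsilon\ge1$ satisfies $\epsilon M\to0$. Let $F_\epsilon:\mathcal X\to\mathcal Z$ be smooth. Assume that it and each of its derivatives are bounded on bounded sets, uniformly in $\epsilon$.

**Lemma 2.** Fix $l\ge1$ and a ball in $\mathcal X$. For small $\epsilon$, after modifying
$$v_t=Av+\epsilon F_\epsilon(v) \tag{9}$$
outside the ball, there is a map $h:P\mathcal X\to Q\mathcal X$ with invariant graph and $\|h\|_{C^l}\le C\epsilon M$. Along every solution, $w=Qv-h(Pv)$ satisfies
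$$\|w(t)\|_{\mathcal X}\le C_\epsilon e^{-\omega t/2}\|w(0)\|_{\mathcal X}.$$
In particular, the graph contains every stationary point.

*Proof.* We follow the Lyapunov–Perron construction [VI]. Since $\|v\|_{\mathcal X}^{2d+2}$ is a polynomial, there is a cutoff $\chi$ with bounded support and bounded derivatives that equals $1$ on the ball. The modified equation is
$$v_t=AQv+G(v),\qquad G(v)=\chi(v)\big(APv+\epsilon F_\epsilon(v)\big),$$
and $\|G\|_{C^{l+1}}\le C\epsilon$. For $\xi\in P\mathcal X$, solve on $t\le0$
$$v(t)=\xi+\int_0^tPG(v(s))\,ds+\int_{-\infty}^te^{(t-s)A}QG(v(s))\,ds .$$

Let $\theta_0=\omega/(2l+2)$. Use the norms $\sup_{t\le0}e^{\theta t}\|\cdot\|$ with $\theta_0\le\theta\le\omega/2$. By (8), the linear integral operator has norm at most $CM$ from $\mathcal Z$-valued to $\mathcal X$-valued functions. The equation is therefore a contraction, with constant $C\epsilon M$, in each of these norms. Put $h(\xi)=Qv(0)$. Uniqueness gives invariance of the graph.

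By the smoothness theorem for contractions on such a scale of spaces [VI], $h$ is $C^l$, and its derivatives are obtained by differentiating the equation. Inductively, for $1\le j\le l$, we have $D_\xi^jv=O(1)$ and $D^j_\xi[G(v)]=O(\epsilon)$ in the norm with weight $j\theta_0$. The last integral then gives $\|h\|_{C^l}\le C\epsilon M$.

Finally, invariance implies
$$w_t=Aw+\big(Q-Dh(Pv)P\big)\big(G(v)-G(v-w)\big).$$
Apply Duhamel's formula in the norm $\sup_{0\le t\le T}e^{\omega t/2}\|w(t)\|_{\mathcal X}$. The integral term is at most $C\epsilon M$ times this norm and can be absorbed. ∎

## 4. Wells

If $d=1$, let $r(x)=x$. If $d\ge2$, let $r(x)$ be the distance to a fixed point of $\Omega$. Choose consecutive intervals, or concentric shells,
$$D_\beta=\{r_\beta^-<r<r_\beta^+\},\qquad 1\le\beta\le N,$$
with disjoint closures, inside a ball compactly contained in $\Omega$. We call them *wells*.

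Let $H_\beta$ be the continuous function of $r$ that equals $1$ on $D_\beta$ and $0$ on the other wells, is harmonic in the gaps between wells, and is constant on the two remaining regions. Then
$$\int\Big|\sum_\beta c_\beta\nabla H_\beta\Big|^2=\sum_{\beta=2}^N\kappa_\beta(c_\beta-c_{\beta-1})^2=:c\cdot\mathsf Cc . \tag{10}$$
The numbers $\kappa_\beta>0$ and the symmetric matrix $\mathsf C$ depend only on the geometry.

Let $\vartheta_\beta=\exp\big(-1/((r-r_\beta^-)(r_\beta^+-r))\big)$ on $D_\beta$, extended by zero. A *family of profiles* consists of functions $\phi_0,\dots,\phi_N$, each of $L^2$ norm one, such that:

- $\phi_0$ is smooth, positive, and constant near $\partial\Omega$;
- for $\beta\ge1$, $\phi_\beta$ is $\vartheta_\beta$ times a smooth positive function on $\bar\Omega$.

**Lemma 3.** Every admissible matrix can be approximated by matrices $\varrho T$, where $\varrho>0$ and
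$$T_{\alpha\beta}=\int\phi_\alpha\nabla\phi_\alpha\cdot\nabla\phi_\beta$$
for a family of profiles.

*Proof.* Consider matrices $(p_\alpha v_\alpha v_\beta)$ with all $p_\alpha>0$ and with $v$ supported on a pair $\{0,\beta_*\}$. They include the nonnegative multiples of each diagonal matrix unit.

For $\{\alpha,\beta\}=\{0,\beta_*\}$ and $b\in\mathbb R$, take $p_\alpha=t^{-3}$, $v_\alpha=t^2$, $p_\beta=1$, $v_\beta=bt$. As $t\downarrow0$, the $(\alpha,\beta)$ entry equals $b$ and all other entries tend to zero. It therefore suffices to approximate a finite sum $\sum_ep^e_\alpha v^e_\alpha v^e_\beta$ of such matrices.

Choose distinct points $x^e\in D_{\beta_*(e)}$. Choose profiles $\theta_\alpha$ with $\theta_\alpha(x^e)=p_\alpha^e$ for $\alpha\in\{0,\beta_*(e)\}$. This is possible because prescribing finitely many values costs arbitrarily little $L^2$ norm. Take $\chi_e\in C_c^\infty(D_{\beta_*(e)})$ with small disjoint supports near $x^e$ and with $\int\chi_e^2=2$. Put
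$$\phi_\alpha=\theta_\alpha+R^{-1/2}\sum_ev_\alpha^e\chi_e\sin(Rx_1).$$
For large $R$ these are profiles, after normalization by factors tending to $1$. Moreover,
$$R^{-1}T_{\alpha\beta}\longrightarrow\tfrac12\sum_ev_\alpha^ev_\beta^e\int\theta_\alpha\chi_e^2 .$$
This is as close as desired to the given sum when the supports are small. ∎

In this construction we can also require
$$\Delta\phi_0(x_0)>0,\qquad\Delta\phi_1(x_0)>0 \tag{11}$$
at one further point $x_0\in D_1$ outside the supports of the $\chi_e$.

Now fix a family of profiles. For small $\eta>0$ put
$$\Phi=\eta+\sum_{\beta=1}^N\phi_\beta,\qquad A=\Delta-\frac{\Delta\Phi}{\Phi}.$$

**Lemma 4.** Let $P$ be the spectral projection onto the top $N$ eigenvalues of $A$. For small $\eta$, (8) holds with $\epsilon=\eta^2$ and $M=C|\log\eta|^{d+3}$. The range of $P$ has a basis $e_1,\dots,e_N$ such that, as $\eta\to0$:

1. $e_\beta\to\phi_\beta$ in $\mathcal X$;
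2. the matrix of $\eta^{-2}A$ in this basis tends to $-\mathsf C$;
3. $\sum c_\beta e_\beta\ge\eta\min_\beta c_\beta-C|c|\eta^{3/2}$ for all $c\in(0,\infty)^N$.

*Proof.* All constants are independent of $\eta$. The quadratic form of $-A$ is
$$\mathcal E(f)=\int\Phi^2|\nabla(f/\Phi)|^2\ge0 .$$

*The spectral gap.* The functions $\Phi H_\beta=\phi_\beta+\eta H_\beta$ are asymptotically orthonormal and have energy $O(\eta^2)$. So $-A$ has at least $N$ eigenvalues of size $O(\eta^2)$.

On $D_\beta$, the weight $\Phi^2$ is uniformly comparable to $W(r)=(\eta+\vartheta_\beta)^2$. This function increases toward the midpoint $r_*$ of $I=(r_\beta^-,r_\beta^+)$ from both sides. Cauchy–Schwarz therefore gives
$$W(r)|v(r)-v(r_*)|^2\le|I|\int_IW|v'|^2 .$$
Integrating yields a weighted Poincaré inequality on $I$, uniform in $\eta$. If $d\geq2$, tensorize it with the Poincaré inequality on the sphere. Thus, for $v=f/\Phi$, there are constants $m_\beta$ with
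$$\int_{D_\beta}\Phi^2|v-m_\beta|^2\le C\mathcal E(f).$$
Fix a ball $B_*\Subset D_1$. The ordinary Poincaré inequality and $\Phi\ge\eta$ give
$$\eta^2\int_\Omega|v-m_1|^2\le C\eta^2\int_\Omega|\nabla v|^2+C\eta^2\int_{B_*}|v-m_1|^2\le C\mathcal E(f).$$
Let $\tilde v$ equal $m_\beta$ on $D_\beta$ and $m_1$ outside the wells. Then $\|f-\Phi\tilde v\|_2^2\le C\mathcal E(f)$, and $\Phi\tilde v$ lies in an $N$-dimensional space independent of $f$. By min–max, the $(N+1)$-st eigenvalue of $-A$ is at least a fixed constant $2\omega>0$.

*The semigroup.* The explicit form of $\vartheta_\beta$ gives $|\Delta\phi_\beta|\le C\phi_\beta(1+|\log\phi_\beta|)^4$. Treating $\phi_\beta\ge\eta$ and $\phi_\beta<\eta$ separately, we get
$$\|\Delta\Phi/\Phi\|_\infty\le K:=C|\log\eta|^4 .$$
For $t\le1/K$ we have $|e^{tA}f|\le e\cdot e^{t\Delta}|f|$. The Neumann heat estimates and Duhamel's formula then give, for these $t$,
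$$\|e^{tA}\|_{L^2\to\mathcal Z}\le Ct^{-d/4},\qquad\|e^{tA}\|_{\mathcal Z\to\mathcal X}\le Ct^{-3/4}.$$

Let $t_0=1/(2K)$. From $P=e^{t_0A}(e^{-t_0A}P)$ we get $\|Q\|_{\mathcal Z\to\mathcal Z}\le CK^{d/4}$. This proves the last bound of (8) for $t\le 2t_0$. For $t>2t_0$, use the $L^2$ gap for time $t-2t_0$, and then the two smoothing estimates for time $t_0$ each. The result is at most $CK^{(d+3)/4}e^{-2\omega t}$, which proves the bound for all $t$.

*Assertion 1.* Put $f_\beta=\phi_\beta+\eta/N$ and $e_\beta=Pf_\beta$. Since $A\phi_\beta=\eta\Delta\phi_\beta/\Phi$, we have $\|Af_\beta\|_\infty\le C\eta K$. Hence
$$\|Qf_\beta\|_{\mathcal X}=\Big\|\int_0^\infty e^{tA}QAf_\beta\,dt\Big\|_{\mathcal X}\le CM\eta K\to0 .$$
This proves assertion 1. Since $\phi_1,\dots,\phi_N$ are orthonormal and the top eigenvalues are $O(\eta^2)$, it also proves the first two bounds of (8).

*Assertion 2.* Let $v_\alpha=e_\alpha/\Phi$. Then $\int|\nabla v_\alpha|^2\le\eta^{-2}\mathcal E(e_\alpha)\le C$, and $v_\alpha\to H_\alpha$ locally uniformly in the wells. So $v_\alpha$ is bounded in $H^1$, and each weak limit agrees with $H_\alpha$ on the wells. The function $H_\beta$ is harmonic in the gaps and its gradient vanishes elsewhere. Therefore
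$$-\eta^{-2}\langle Ae_\alpha,\Phi H_\beta\rangle=\int\nabla v_\alpha\cdot\nabla H_\beta\longrightarrow\int\nabla H_\alpha\cdot\nabla H_\beta=\mathsf C_{\alpha\beta}.$$
Since $\langle e_\gamma,\Phi H_\beta\rangle\to\delta_{\gamma\beta}$, the assertion follows.

*Assertion 3.* The function $f=\sum c_\beta f_\beta$ satisfies $f\ge(\min c)\Phi$, and $A\Phi=0$. So $e^{tA}f\ge(\min c)\eta$ for all $t\ge0$. At $t=\eta^{-1/2}$,
$$\|e^{tA}f-Pf\|_\infty\le C|c|\,(t\eta^2+Me^{-\omega t})\le C|c|\eta^{3/2}.\qquad∎$$

## 5. Proof of Theorem A

We make the choices in the following order.

1. Take $N$ from Proposition 1, with accuracy $\varepsilon/2$.
2. Choose $N$ wells. This fixes the $\kappa_\beta$.
3. Take $\mu$ and $B$ from Proposition 1.
4. By Lemma 3 and persistence, replace $B$ by a nearby matrix $\varrho T$, using profiles that satisfy (11).
5. Let $\eta\to0$, with $\epsilon=\eta^2$.

Let $m_1^0=\mu_0$, and let $m_2^0$ be a smooth function equal to $\mu_\beta$ on each $D_\beta$. For any smooth $m_i$ with $\|m_i-m_i^0\|_\infty<\eta$, set
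$$a_1=-\frac{\Delta\phi_0}{\phi_0}+\epsilon m_1,\qquad a_2=-\frac{\Delta\Phi}{\Phi}+\epsilon m_2 .$$
For fixed $\eta$ these pairs form an open set. All limits below are uniform over it.

**The hypotheses hold.** By (11), (H) holds for small $\eta$. Test $\int(a_if^2-|\nabla f|^2)$ with $f=\phi_0$ for $i=1$, and with $f=\Phi H_1$ for $i=2$. The results are $\epsilon(\mu_0+o(1))$ and $\epsilon(\mu_1-\kappa_2+o(1))$. Both are positive, so both assets are viable.

**Reduction.** Extend $g$ smoothly to $\mathbb R$, and put $u=\epsilon\varrho v/g(0)$ and $V=v_1+v_2$. Then (1) takes the form (9), with
$$A=\operatorname{diag}\Big(\Delta-\frac{\Delta\phi_0}{\phi_0},\ \Delta-\frac{\Delta\Phi}{\Phi}\Big),\qquad F_\epsilon(v)_i=m_iv_i-\varrho\,\frac{g(\epsilon\varrho V/g(0))}{g(0)}\,\nabla V\cdot\nabla v_i .$$
The first entry of $A$ is a fixed nonpositive operator with kernel $\mathbb R\phi_0$. Lemma 4 handles the second. So Lemma 2 applies, with $l=k+1$ and an arbitrarily large fixed ball. Its invariant graph consists of the functions
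$$v=\Big(c_0\phi_0,\ \sum_{\beta\ge1}c_\beta e_\beta\Big)+h(c),\qquad\|h\|_{C^{k+1}}=O\big(\eta^2|\log\eta|^{d+3}\big). \tag{12}$$

In the slow time $\epsilon t$, the reduced equation is $\frac{d}{dt}Pv=\epsilon^{-1}APv+PF_\epsilon(v)$. By Lemma 4(2), the first term converges to the coupling terms in (2). The profiles $\phi_1,\dots,\phi_N$ have disjoint supports. So, by Lemma 4(1), coordinate $\alpha$ of the second term converges to
$$\mu_\alpha c_\alpha-\varrho\,c_\alpha\sum_\beta c_\beta\int\phi_\alpha\nabla\phi_\alpha\cdot\nabla\phi_\beta .$$
Both convergences hold in $C^{k+1}$ near the invariant manifold of (2). By persistence, for small $\eta$ the reduced equation carries a field $\tilde Y$ with $\|\tilde Y-Y\|_{C^k}<\varepsilon$, up to the constant time change of Step 6. Its invariant manifold stays in a fixed compact subset of $(0,\infty)^{N+1}$.

**Positivity.** On this manifold, the first component of (12) is bounded below by a positive constant. By Lemma 4(3), the second is at least
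$$\eta\min_\beta c_\beta-O(\eta^{3/2})-O\big(\eta^2|\log\eta|^{d+3}\big)>0 .$$

**Attraction.** Consider a solution starting near the manifold. By Lemma 2, $w=Qv-h(Pv)$ decays exponentially, and $Pv$ solves the reduced equation with an error $O(\|w\|_{\mathcal X})$. For a large fixed $t_1$, the distances $d_j$ from $Pv(jt_1)$ to the reduced invariant manifold therefore satisfy
$$d_{j+1}\le\tfrac12d_j+C_\epsilon\|w(jt_1)\|_{\mathcal X}.$$
The solution thus stays in the region where the equation was not modified, and it converges exponentially to the manifold. ∎

Adding dividends $f_i$ to (1) only adds $g(0)f_i/(\varrho\epsilon^2)$ to $F_\epsilon$. The conclusion therefore survives sufficiently small dividends.

## 6. Proof of Theorem C

Choose a smooth $\bar a>\max_ia_i$ with $\bar a(x_0)<0$ and $\int\bar a>0$. By [BLL, Theorem 1], there is $\bar u>0$ with
$$-\Delta\bar u+|\nabla\bar u|^2=\bar a\bar u .$$
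Each $R\bar u$ with $R\ge1$ is a supersolution of this equation.

**Part 1.** Nonnegativity is preserved, and
$$U_t-\Delta U+|\nabla U|^2=\sum a_iu_i\le\bar aU .$$
So $U\le R\bar u$ for some $R$. Next, $(\partial_t-\Delta)e^{-U}=-e^{-U}\sum a_iu_i$ is bounded, so $\nabla U$ is bounded uniformly in time. Each $u_i$ then solves a linear equation with bounded coefficients, and the solution is global.

We also record that every stationary price satisfies
$$U\le\bar u. \tag{13}$$
Otherwise, take the least $R>1$ with $U\le R\bar u$. The strong maximum principle and Hopf's lemma give $U<R\bar u$ on $\bar\Omega$, a contradiction. Elliptic estimates, applied first to $e^{-U}$ and then to the $u_i$, bound the stationary prices in $W^{2,q}$ for every finite $q$.

**Part 2.** Fix $K>\max_i\|a_i\|_\infty$. Let $\delta>0$ satisfy $n\delta\le(\bar a-\max_ia_i)\bar u$, and put
$$\mathcal K=\Big\{v\in C(\bar\Omega)^n:\ v_i\ge0,\ \sum v_i\le\bar u\Big\}.$$
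For $v\in\mathcal K$, set $f_i=(a_i+K)v_i+\delta$ and solve successively
$$-\Delta V+|\nabla V|^2+KV=\sum f_i,\qquad-\Delta u_i+\nabla V\cdot\nabla u_i+Ku_i=f_i .$$
The first equation is semilinear in $e^{-V}$. It has a unique solution, which lies between the subsolution $0$ and the supersolution $\bar u$. The $u_i$ are positive, and $\sum u_i=V$ by uniqueness for the linear equation.

By elliptic estimates, $v\mapsto u$ is a continuous compact self-map of $\mathcal K$. Schauder's theorem gives a positive solution of
$$-\Delta u_i+\nabla U\cdot\nabla u_i=a_iu_i+\delta .$$
Testing with $e^{-U}$ times the principal eigenfunction shows that $\Lambda(U,a_i)<0$. These solutions are bounded in $W^{2,q}$ independently of $\delta$. Any $C^1$ limit as $\delta\to0$ is an entry-proof stationary price. If some asset is viable, then $0$ is not entry-proof.

**Part 3.** Let
$$\mathcal L=\partial_t-\Delta+\nabla U\cdot\nabla,\qquad w=\prod u_i^{\theta_i},\qquad b=\sum\theta_ia_i-a_j\ge0 .$$
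The product is a concave function of $u$, so $(\mathcal L-a_j)w\ge bw$.

Since $\nabla U$ is bounded, the Neumann fundamental solutions of the operators $\mathcal L-a_i$ lie between two positive constants for time lags in $[\frac12,2]$. Thus $\sup w\le C\inf w$ on $[t,t+1]\times\Omega$, uniformly for $t\ge1$.

Let $\mathcal S$ be the propagator of $\mathcal L-a_j$. Since $b\not\equiv0$, there is $c\in(0,1)$ such that
$$w(t+1)-\mathcal S(t+1,t)w(t)\ge\int_t^{t+1/2}\mathcal S(t+1,s)[bw(s)]\,ds\ge c\,w(t+1).$$
Hence $\max_x(u_j/w)$, which is nonincreasing, contracts by a factor $1-c$ in each unit of time. Since $w$ is bounded, the claim follows. ∎

Hypothesis (H) is almost necessary for part 2 to hold at every volatility. Suppose that $\max_ia_i>0$ on $\bar\Omega$. Choose smooth $\chi_i$ with $\sum\chi_i^2=1$ and $a_i>0$ on $\operatorname{supp}\chi_i$. Lowering the volatility amounts to replacing $a_i$ by $Ra_i$ with $R$ large. An entry-proof price would give
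$$\int e^{-U}\sum_i\big(Ra_i\chi_i^2-|\nabla\chi_i|^2\big)\le0,$$
which is impossible for large $R$.

## 7. Proof of Theorem B

We reproduce the cyclic competition of May and Leonard [ML], and then show that the reduced system accounts for all stationary prices. Indices are taken modulo $3$.

**The returns.** Let $K$ be large. Let $\phi>0$ be smooth, constant near $\partial\Omega$, and equal to $e^{2Kx_1}$ on a fixed ball $B_*\Subset\Omega$. Fix $\chi\in C_c^\infty(B_*)$ with $\int\chi^2=2$.

By shrinking a bump function, choose a nonzero $\chi_K\ge0$ in $C_c^\infty(B_*\setminus\operatorname{supp}\chi)$ with $\int|\nabla\chi_K|^2=K^2\int\chi_K^2$. Put
$$v_j=e^{-Kx_1}w_j,\qquad w_j=\chi\cos\Big(\tfrac{\sqrt3}2Kx_1+\tfrac{2\pi j}3\Big)+t_j\chi_K,$$
where $t_j$ is chosen so that $\int v_j\,\Delta(\phi^2)=0$. Define
$$\mathcal Q_{ij}=\int\nabla(\phi v_i)\cdot\nabla v_j=\int(\nabla w_i+Kw_i\mathbf e_1)\cdot(\nabla w_j-Kw_j\mathbf e_1).$$
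The terms involving $\chi_K$ contribute zero. Averaging the oscillations gives, as $K\to\infty$,
$$K^{-2}\mathcal Q_{ij}\to-\tfrac14\cos\tfrac{2\pi(i-j)}3+\sqrt3\sin\tfrac{2\pi(i-j)}3 .$$
So $K^{-2}(\mathcal Q_{ij}-\mathcal Q_{ii})$ tends to $-9/8$ for $j=i+1$, and to $15/8$ for $j=i-1$. Fix $K$ large.

For small $\delta>0$, put $\phi_i=\phi+\delta v_i$ and $T_{ij}=\int\phi_i\nabla\phi_i\cdot\nabla\phi_j$. As $\delta\to0$, every $T_{ij}$ tends to $\int\phi|\nabla\phi|^2>0$. By the choice of the $t_j$,
$$T_{ij}-T_{ii}=\delta^2(\mathcal Q_{ij}-\mathcal Q_{ii})+O(\delta^3).$$
Hence $B_{ij}=T_{ij}/T_{ii}$ satisfies
$$B_{ii}=1,\qquad 0<B_{i,i+1}<1<B_{i+1,i},\qquad B_{i,i+1}B_{i+1,i}>1. \tag{14}$$
Set
$$\mu_i=T_{ii}/\|\phi_i\|_2^2,\qquad a_i=-\Delta\phi_i/\phi_i+\epsilon\mu_i .$$
Each asset is viable, because $\Lambda(0,a_i)=\epsilon\mu_i>0$. As $(\delta,\epsilon)\to0$, all three returns converge in $C^\infty$ to $b=-\Delta\phi/\phi$. Since $b=-4K^2$ on $B_*$, (H) holds.

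**All stationary prices are $O(\epsilon)$.** The bound (13) holds with a single $\bar u$ for all small $\delta$ and $\epsilon$. The stationary prices are therefore precompact in $C^1$. Any limit as $(\delta,\epsilon)\to0$ satisfies $-\Delta U+|\nabla U|^2=bU$. Testing with $\phi$ gives $\int\phi|\nabla U|^2=0$. So $U$ is constant, and $U=0$ because $b\not\equiv0$.

Each nonzero component solves a linear equation whose coefficients converge to those of $\Delta+b$. Elliptic estimates and simplicity of the kernel give $u_i/\|u_i\|_2\to\phi/\|\phi\|_2$ in $C^1$. This holds uniformly over the stationary prices.

Test the equation of a nonzero component with $\phi_i$:
$$\sum_j\int\phi_i\nabla u_j\cdot\nabla u_i=\epsilon\mu_i\int\phi_iu_i .$$
After division by $\|u_i\|_2$, the right side is $O(\epsilon)$. The left side becomes
$$\Big(\|\phi\|_2^{-2}\int\phi|\nabla\phi|^2+o(1)\Big)\sum_j\|u_j\|_2 .$$
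Thus every stationary price satisfies $\|u\|_{C^1}\le C\epsilon$ when $\delta$ and $\epsilon$ are small.

**Instability.** Fix a small $\delta$ and apply Lemma 2 to $u/\epsilon$, with the fixed operator $A=\operatorname{diag}(\Delta-\Delta\phi_i/\phi_i)$. Use a ball large enough to contain all rescaled stationary prices, so that they all lie on the invariant graph. As in Section 5, the reduced field converges in $C^1$, as $\epsilon\to0$, to
$$\dot c_i=\mu_ic_i\Big(1-\sum_jB_{ij}c_j\Big). \tag{15}$$

Every nonnegative equilibrium of (15) has an eigenvalue with positive real part:

- At the origin, the eigenvalues are the $\mu_i>0$.
- If only $c_{i+1}$ is positive, then $c_{i+1}=1$ and $\mu_i(1-B_{i,i+1})>0$ is an eigenvalue.
- Exactly two positive coordinates would give $(1-B_{ji})c_i=(1-B_{ij})c_j$, which contradicts (14).
- If all coordinates are positive, the Jacobian is $-\operatorname{diag}(\mu_ic_i)B$. By (14), its principal $2\times2$ minors are negative, so its characteristic polynomial has a negative coefficient. A real monic polynomial with all roots in $\{\operatorname{Re}\le0\}$ has no negative coefficient.

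As $\epsilon\to0$, the rescaled stationary prices accumulate only at nonnegative equilibria of (15). By compactness and $C^1$ convergence, for small $\epsilon$ the reduced Jacobian at each of them has an eigenvalue with positive real part. The tangent space of the graph is invariant under the linearization of (1). That linearization therefore also has an eigenvalue with positive real part. ∎
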